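\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\hyp}{{}_2F_1}

\title{Sequence Positivity Through Hypergeometric Systems:\\ The Canham Sequence for All Radii and Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melczer and Mezzarobba used rigorous numerics to prove positivity of a sequence that Yu and Chen attached to the Clifford torus in their study of the Canham model. We prove that the corresponding sequence is positive for every product of two spheres, with arbitrary radii and dimensions. The proof places the generating function in a system of three differential equations with non-negative coefficients, and needs no machine computation. For tori in $\R^3$ we show that positivity survives multiplication of the generating function by $(1-z/\rho)^\nu$, where $\rho$ is the radius of convergence, exactly when $\nu\leq4$. For the original sequence we find the two leading asymptotic terms in closed form and prove that their sum is a lower bound at every positive index.
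\end{abstract}

\section{Introduction}

In the model of Canham~\cite{Canham}, a biomembrane takes the shape of a closed surface that minimizes the Willmore energy $\int H^2\,dA$ for its genus, area and volume. By a theorem of Marques and Neves~\cite{MN}, the tori of least Willmore energy are the M\"obius images of the Clifford torus. Yu and Chen~\cite{YC} showed that these images are distinguished by their isoperimetric ratios, giving uniqueness in the Canham model for those ratios, provided that a certain sequence has positive terms. We begin by defining their sequence in its natural generality.

Fix integers $p,q\geq1$ and a real number $R>1$, and put
\[ N=p+q+1,\qquad s=R^2-1,\qquad \rho=(R+1)^{-2}. \]
The solid tube
\[ \Omega=\bigl\{y=(y',y'')\in\R^{p+1}\times\R^q : (|y'|-R)^2+|y''|^2\leq1\bigr\}\subset\R^N \]
has boundary diffeomorphic to $\Sp^p\times\Sp^q$. For $t^2<\rho$ we deform it by the M\"obius transformation
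\[ \Psi_t(y)=\frac{y-t|y|^2e_1}{1-2ty_1+t^2|y|^2}. \]
The hypersurfaces $\Psi_t(\partial\Omega)$ are the \emph{ring cyclides of Dupin}, that is, the compact stereographic images of products of two round spheres. Let $A(z)$ and $V(z)$ be the area and the enclosed volume of $\Psi_t(\partial\Omega)$. They are analytic functions of $z=t^2$ for $|z|<\rho$. Writing $|\Sp^p|$ for the area of the unit $p$-sphere, we define $(d_n)$ by
\begin{equation}\label{eq:deff}
f(z)=\sum_{n\geq0}d_nz^n=\frac{8}{|\Sp^p|^2\,|\Sp^q|^2}\Bigl((N-1)\,V'(z)A(z)-N\,V(z)A'(z)\Bigr).
\end{equation}
Thus $f$ has the sign of the derivative of the isoperimetric ratio $V^{N-1}/A^N$. The Clifford torus is the case $p=q=1$, $R=\sqrt2$, where $\rho=3-2\sqrt2$ and~\eqref{eq:deff} defines the \emph{Yu--Chen sequence}
\[ 72,\quad 1932,\quad 31248,\quad \tfrac{790101}{2},\quad \tfrac{17208645}{4},\quad\dots \]
Yu and Chen derived a recurrence of order seven for this sequence and conjectured its positivity.

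\begin{theorem}[Melczer and Mezzarobba~\cite{MM}]\label{thm:MM}
If $p=q=1$ and $R=\sqrt2$ then $d_n>0$ for all $n\geq0$.
\end{theorem}

Our main result removes every restriction on the parameters.

\begin{theorem}\label{thm:main}
For all $p,q\geq1$ and $n\geq0$, the term $d_n$ is a non-zero polynomial in $R^2-1$ with non-negative coefficients. In particular, $d_n>0$ for every $R>1$.
\end{theorem}

For instance, when $p=q=1$ one has $d_0=12(1+s)(1+2s)$ and $d_1=6(1+s)(35+90s+36s^2)$. In this three-dimensional case we can say exactly how much room there is in the inequality $d_n>0$. Let
\[ Q(z)=\bigl(1-(R+1)^2z\bigr)\bigl(1-(R-1)^2z\bigr)=(1-sz)^2-4z. \]

\begin{theorem}\label{thm:four}
Let $p=q=1$ and $R>1$. All Taylor coefficients of $Q(z)^4f(z)$ are positive. For real $\nu$, the series $(1-z/\rho)^\nu f(z)$ has only positive coefficients if $\nu\leq4$, and has a negative coefficient if $\nu>4$.
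\end{theorem}

Theorem~\ref{thm:MM} is the case $R=\sqrt2$, $\nu=0$. The cases $\nu=1,\dots,4$ show that the first four differences of $(\rho^nd_n)$ are also positive. Our last result is a sharp lower bound for the original sequence.

\begin{theorem}\label{thm:bound}
Let $\gamma$ be Euler's constant, and let
\[ C=\frac{(1+\sqrt2)^7}{6\pi^2}=8.0719\ldots,\qquad C'=C\Bigl(\gamma+\frac72\log2-\frac{17}6\Bigr)=1.371\ldots \]
The Yu--Chen sequence satisfies
\[ d_n>\rho^{-n}n^3\,(C\log n+C')\qquad\text{for all }n\geq1. \]
The two sides differ by $O(\rho^{-n}n^2\log n)$, so neither constant can be increased.
\end{theorem}

We never use a recurrence for $(d_n)$. Instead we treat the radius $R$ as a second variable. The generating function then becomes one component of the solution of a linear system of partial differential equations, and positivity can be read from the signs in that system.

\subsection{A Short History of the Problem}

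Melczer and Mezzarobba proved Theorem~\ref{thm:MM} by certified numeric analytic continuation. In the 2020 version of~\cite{MM} they obtain
\[ d_n\geq\rho^{-n}\bigl(n^3(8.07\log n+1.37)-1196\,n^2\log^2n\bigr)\qquad(n\geq1000), \]
and check the first thousand terms by computer. Dong, Melczer and Mezzarobba~\cite{DMM} turned this method into an algorithm. It gives more terms of the expansion, with coefficients enclosed in intervals and an error bound valid for $n\geq50$. Theorem~\ref{thm:bound} identifies the two leading coefficients and shows that the displayed bound needs neither its error term nor its threshold. Other algorithms for positivity, such as those of Gerhold and Kauers~\cite{GK} and of Ibrahim and Salvy~\cite{IS}, search for a stronger statement that can be proved by induction. Our proof of Theorem~\ref{thm:main} follows that general principle, although it was not found by these algorithms.

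A second line of work studies the values of $f$ rather than its coefficients. Bostan and Yurkevich~\cite{BY} expressed $A$ and $V$ for the Clifford torus through Gauss hypergeometric functions, and deduced that the isoperimetric ratio is increasing. Bostan, Yu and Yurkevich~\cite{BYY}, following the thesis of Yurkevich, extended this to $p=q=1$ and all $R>1$. This is the closest earlier result to Theorem~\ref{thm:main}, which implies it. Monotonicity does not control the signs of the individual $d_n$, and to our knowledge their positivity was known only for the Yu--Chen sequence. The function $E$ and the variable $x$ in Section~\ref{sec:three} come from~\cite{BY,BYY}. Our work in higher dimensions relies on an expansion of Burchnall and Chaundy~\cite{BC}. The standard facts about $\hyp$ that we use can be found in~\cite[Ch.~15]{DLMF}.

\section{Area, Volume and an Appell Function}\label{sec:appell}

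Throughout the paper we write
\[ a=\frac{p+q}2,\qquad b=a+\frac12=\frac N2,\qquad c_1=\frac{p+1}2,\qquad c_2=\frac{q+1}2, \]
so that $c_1+c_2=a+1$. Subscripts $X$ and $Y$ on a function denote partial derivatives.

Consider the unit sphere $\Sp^N\subset\R^{p+1}\times\R^{q+1}$. Given $X,Y\geq0$ with $X+Y<1$, let $P\in\Sp^N$ be a point whose first block has squared norm $X$. Let $M(Y)\subset\Sp^N$ be the set of points whose second block has squared norm $Y$. Put $\psi=1-\langle\,\cdot\,,P\rangle$, and let $k(X,Y)$ be the mean of $\psi^{-2a}$ over $M(Y)$. Explicitly,
\begin{equation}\label{eq:defk}
k(X,Y)=\frac1{|\Sp^p||\Sp^q|}\int_{\Sp^p}\int_{\Sp^q}\Bigl(1-\sqrt{X(1-Y)}\,u_1-\sqrt{Y(1-X)}\,v_1\Bigr)^{-2a}dv\,du.
\end{equation}
The integral is even in each square root, so $k$ is analytic at every point of its domain, including those on the axes. We encode the problem by the quadratic expression
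\[ D=a\,k\,k_{XY}-b\,k_Xk_Y. \]
It is best viewed in the variables $\xi=X/(1-X)$ and $\eta=Y/(1-Y)$, with the normalization
\[ G(\xi,\eta)=\omega^{2a+2}D,\qquad \omega=(1-X)(1-Y). \]

\begin{proposition}\label{prop:fG}
For $0\leq z<\rho$,
\begin{equation}\label{eq:fG}
f(z)=\frac{32}{ab}\,\frac{s^p(1+s)}{(1-sz)^{2N+1}}\;G\left(\frac{4sz}{(1-sz)^2},\,\frac1s\right).
\end{equation}
\end{proposition}

\begin{proof}
By continuity we may take $z=t^2>0$. The inverse stereographic projection
\[ \Sigma(y)=\frac{(2\sqrt s\,y,\ |y|^2-s)}{|y|^2+s} \]
has conformal factor $\kappa(y)=2\sqrt s/(|y|^2+s)$. The tube $\Omega$ is defined by $|y|^2+s\leq2R|y'|$, so $\Sigma(\Omega)$ consists of the points whose second block has squared norm at most $Y=1/R^2$. The point $P=\Sigma(e_1/t)$ lies outside $\Sigma(\Omega)$ and has $X=4sz/(1+sz)^2$. From $|\Sigma(y)-\Sigma(\tilde y)|^2=\kappa(y)\kappa(\tilde y)|y-\tilde y|^2$, the conformal factor of $\Psi_t$ is
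\[ \frac1{t^2|y-e_1/t|^2}=\frac{\sqrt s}{1+sz}\cdot\frac{\kappa(y)}{\psi(\Sigma(y))}. \]
Hence $A$ is $(\sqrt s/(1+sz))^{2a}$ times the integral of $\psi^{-2a}$ over $M(Y)$, and $V$ is $(\sqrt s/(1+sz))^{2b}$ times the integral of $\psi^{-2b}$ over $\Sigma(\Omega)$.

On $\Sp^N$ one has $|\nabla\psi|^2=\psi(2-\psi)$ and $\Delta\psi=N(1-\psi)$, which give $\Delta\psi^{-2a}=4ab\,\psi^{-2b}$. The outer normal derivative along $M(Y)$ is $2\sqrt{Y(1-Y)}\,\partial_Y$. By the divergence theorem,
\[ A=\frac{s^a\,|M(Y)|}{(1+sz)^{2a}}\,k,\qquad V=\frac{s^b\,|M(Y)|}{(1+sz)^{2b}}\,\frac{\sqrt{Y(1-Y)}}{2ab}\,k_Y, \]
where $|M(Y)|=|\Sp^p||\Sp^q|\,Y^{q/2}(1-Y)^{p/2}$. The derivatives of the powers of $1+sz$ cancel in $aV'A-bVA'$, and $dX/dz=4s(1-sz)/(1+sz)^3$. Therefore
\[ f(z)=\frac{32}{ab}\,s^{2a+3/2}\,Y^{q+1/2}(1-Y)^{p+1/2}\,\frac{1-sz}{(1+sz)^{4a+4}}\,D. \]
Substituting $D=\omega^{-2a-2}G$, $1-X=(1-sz)^2/(1+sz)^2$ and $Y=1/(1+s)$ gives~\eqref{eq:fG}.
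\end{proof}

Next we identify $k$. With $(\alpha)_j$ the rising factorial, abbreviate Appell's function $F_2(\alpha;b,b;\gamma_1,\gamma_2;X,Y)$ by
\[ F(\alpha;\gamma_1,\gamma_2)=\sum_{j,l\geq0}\frac{(\alpha)_{j+l}\,(b)_j\,(b)_l}{(\gamma_1)_j\,(\gamma_2)_l\,j!\,l!}\,X^jY^l, \]
and let
\[ \mL_1=X(1-X)\partial_X^2+\bigl(c_1-(a+1)X\bigr)\partial_X,\qquad \mL_2=Y(1-Y)\partial_Y^2+\bigl(c_2-(a+1)Y\bigr)\partial_Y. \]
The first claim below is an instance of a classical reduction of Appell's $F_4$ to $F_2$ (compare~\cite{BC}). We include a direct proof.

\begin{lemma}\label{lem:appell}
Near the origin $k=F(a;c_1,c_2)$, and
\begin{align}
\mL_1k=\mL_2k&=b\,(ak+Xk_X+Yk_Y)+XYk_{XY},\label{eq:pde1}\\
(1-X-Y)\,k_{XY}&=b\,(k_X+k_Y).\label{eq:pde2}
\end{align}
\end{lemma}

\begin{proof}
Let $F_{jl}$ be the coefficients of $F=F(a;c_1,c_2)$. Since
\[ (j+1)(c_1+j)F_{j+1,l}=(a+j+l)(b+j)F_{jl}, \]
the coefficient of $X^jY^l$ in $\mL_1F$ is
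\[ \bigl((a+j+l)(b+j)-j(j+a)\bigr)F_{jl}=\bigl(b(a+j+l)+jl\bigr)F_{jl}. \]
The same holds for $\mL_2F$, so $F$ satisfies~\eqref{eq:pde1}. The coefficient of $X^jY^l$ in $(1-X-Y)F_{XY}-b(F_X+F_Y)$ is
\[ (a+j+l)\frac{(b+j)(b+l)}{(c_1+j)(c_2+l)}\bigl((a+j+l+1)-(c_1+j)-(c_2+l)\bigr)F_{jl}=0, \]
so $F$ satisfies~\eqref{eq:pde2}.

It remains to show $k=F$. The kernel $(1-\langle P',P\rangle)^{-2a}$ has the same Laplacian in $P$ as in $P'$, and this property survives averaging $P'$ over $O(p+1)\times O(q+1)$. The Laplacian acts on functions of $X$ as $4\mL_1$ and on functions of $Y$ as $4\mL_2$. Thus $\mL_1k=\mL_2k$. For a power series $\sum h_l(X)Y^l$ this equation reads
\[ (l+1)(l+c_2)\,h_{l+1}=\bigl(\mL_1+l(l+a)\bigr)h_l, \]
so a solution is determined by its restriction to $Y=0$. The mean of $u_1^{2j}$ over $\Sp^p$ is $(1/2)_j/(c_1)_j$. Expanding~\eqref{eq:defk} therefore gives $k(X,0)=\hyp(a,b;c_1;X)$, which is the restriction of $F$.
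\end{proof}

\section{Complete Positivity in Every Dimension}\label{sec:positivity}

By Proposition~\ref{prop:fG} it is enough to control the coefficients of $G$. We do so together with two companion series. The formulas above show that $V^a/A^b$ is a constant multiple of $I=Y^{p/4}(1-Y)^{q/4}k_Y^a/k^b$, and $D=kk_Y\,\partial_X\log I$. The companions come from $Y(1-Y)kk_Y\,\partial_Y\log I$ and its image under the symmetry $(X,p)\leftrightarrow(Y,q)$:
\begin{align*}
D_2&=Y(1-Y)\bigl(a\,kk_{YY}-b\,k_Y^2\bigr)+\tfrac14(p-2aY)\,kk_Y,\\
D_1&=X(1-X)\bigl(a\,kk_{XX}-b\,k_X^2\bigr)+\tfrac14(q-2aX)\,kk_X.
\end{align*}
We also need the linear expressions
\[ U_1=(1-X)k_X-Yk_Y-ak,\qquad U_2=(1-Y)k_Y-Xk_X-ak. \]
Define power series in $\xi$ and $\eta$ by
\[ G_1=\omega^{2a+1}D_1,\qquad G_2=\omega^{2a+1}D_2,\qquad S_1=\frac{bp}4\,\omega^{2a+1}kU_1,\qquad S_2=\frac{bq}4\,\omega^{2a+1}kU_2. \]
Let $\mC$ be the set of power series in $\xi$ whose coefficients are polynomials in $\eta$ with non-negative coefficients. It is closed under sums and products.

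\begin{proposition}\label{prop:source}
The series $S_1$ and $S_2$ lie in $\mC$ and have positive constant terms.
\end{proposition}

\begin{proposition}\label{prop:system}
The series $G$, $G_1$ and $G_2$ satisfy
\begin{align}
\Bigl(\xi\partial_\xi+\frac p2\Bigr)G_1&=\frac{(a+1)\,\xi\eta\,(G+G_1)+S_1+\xi\eta\,S_2}{1-\xi\eta},\label{eq:sys1}\\
\Bigl(\eta\partial_\eta+\frac q2\Bigr)G_2&=\frac{(a+1)\,\xi\eta\,(G+G_2)+\xi\eta\,S_1+S_2}{1-\xi\eta},\label{eq:sys2}\\
\bigl(\eta\partial_\eta+c_2\bigr)\,G&=\frac{(a+1)\,\xi\eta\,G+b\,G_1+\frac12G_2+S_1+S_2}{1-\xi\eta}.\label{eq:sys3}
\end{align}
\end{proposition}

These propositions are proven in Sections~\ref{sec:source} and~\ref{sec:system}. Together they give our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $j$ that the coefficients of $\xi^j$ in $G_1$, $G_2$ and $G$ are polynomials in $\eta$ with non-negative coefficients. Each operator on the left of~\eqref{eq:sys1}--\eqref{eq:sys3} multiplies every monomial by a positive number, and $1/(1-\xi\eta)\in\mC$. On the right of~\eqref{eq:sys1} and~\eqref{eq:sys2} the unknown series carry a factor $\xi$. The induction hypothesis and Proposition~\ref{prop:source} thus give the claim at index $j$ for $G_1$ and $G_2$. Equation~\eqref{eq:sys3} then gives it for $G$. Hence $G\in\mC$, and~\eqref{eq:sys3} also shows that $G(0,0)>0$.

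The function $G$ is analytic along the half-line $\xi=0$, $\eta\geq0$. Its Taylor coefficients with respect to $\xi$ are therefore given by the same polynomials for every $\eta\geq0$, and in particular for $\eta=1/s$. By~\eqref{eq:fG}, each $d_n$ is a Laurent polynomial in $s$ with non-negative coefficients. It is non-zero, because $G(0,0)>0$ and $(1-sz)^{-2N-1}$ has positive coefficients. Finally, each Taylor coefficient of $A$ or $V$ is the integral of a fixed polynomial over $\partial\Omega$ or $\Omega$. Thus $d_n$ stays bounded as $s\to0$, and no negative power of $s$ occurs.
\end{proof}

\subsection{Positivity of the Source Terms}\label{sec:source}

\begin{proof}[Proof of Proposition~\ref{prop:source}]
In the notation of Lemma~\ref{lem:appell}, the coefficient of $X^jY^l$ in $U_1$ is
\[ (a+j+l)\Bigl(\frac{b+j}{c_1+j}-1\Bigr)F_{jl}. \]
Since $b-c_1=q/2$, this and the symmetric computation give
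\[ U_1=\frac{aq}{2c_1}\,F(a+1;c_1+1,c_2),\qquad U_2=\frac{ap}{2c_2}\,F(a+1;c_1,c_2+1). \]
In particular the constant terms of $S_1$ and $S_2$ are positive.

We separate the variables with the expansion of Burchnall and Chaundy~\cite{BC},
\begin{equation}\label{eq:BC}
F(\alpha;\gamma_1,\gamma_2)=\sum_{m\geq0}\frac{(\alpha)_m\,(b)_m^2}{m!\,(\gamma_1)_m(\gamma_2)_m}\,\varphi_{m,1}(X)\,\varphi_{m,2}(Y),
\end{equation}
where $\varphi_{m,i}(X)=X^m\,\hyp(\alpha+m,b+m;\gamma_i+m;X)$. On coefficients, \eqref{eq:BC} is the Chu--Vandermonde identity $(\alpha)_{j+l}=(\alpha)_j(\alpha)_l\,\hyp(-j,-l;\alpha;1)$. Pfaff's transformation gives
\begin{align}
(1-X)^\alpha\,\varphi_{m,1}(X)&=\xi^m\,\hyp(\alpha+m,\gamma_1-b;\gamma_1+m;-\xi),\label{eq:pf1}\\
(1-X)^b\,\varphi_{m,1}(X)&=\xi^m\,\hyp(b+m,\gamma_1-\alpha;\gamma_1+m;-\xi).\label{eq:pf2}
\end{align}
In either line, if the second parameter is a non-positive integer then the right-hand side is a polynomial in $\xi$ with non-negative coefficients, divisible by $\xi^m$. For our three functions the parameters are
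\[
\begin{array}{c|ccc}
 & k & U_1 & U_2\\ \hline
\alpha & a & a+1 & a+1\\
\gamma_1-b & -q/2 & 1-q/2 & -q/2\\
\gamma_1-\alpha & (1-q)/2 & (1-q)/2 & -(1+q)/2
\end{array}
\]
So~\eqref{eq:pf1} applies to all three when $q$ is even, and~\eqref{eq:pf2} applies to all three when $q$ is odd. For a product $kU_i$, the total power of $1-X$ required is $a+(a+1)$ in the first case and $b+b$ in the second. Both equal $2a+1$. The same argument applies to the variable $Y$, according to the parity of $p$. By~\eqref{eq:BC}, $\omega^{2a+1}kU_i$ is then a product of two elements of $\mC$.
\end{proof}

\begin{example}\label{ex:k}
When $p=q=1$ we have $a=c_1=c_2=1$, and for the function $k$ the hypergeometric factor in~\eqref{eq:pf2} equals one. Thus $k=\omega^{-3/2}\,\hyp(\frac32,\frac32;1;\xi\eta)$.
\end{example}

\subsection{Deriving the System}\label{sec:system}

Write $\delta=1-X-Y$, $\chi_1=X(1-X)$ and $\chi_2=Y(1-Y)$. Lemma~\ref{lem:appell} expresses every derivative of $k$ through $k$, $k_X$ and $k_Y$. This reduces the next lemma to elementary algebra, which is carried out in the appendix.

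\begin{lemma}\label{lem:identities}
Near the origin,
\begin{align}
\delta\bigl(\chi_2\partial_Y+c_2-(a+1)Y\bigr)D&=(a+1)\chi_2D+bD_1+\tfrac12D_2+\tfrac b4\,k\,(pU_1+qU_2),\label{eq:id1}\\
\delta\bigl(\chi_2\partial_Y+\tfrac q2-aY\bigr)D_2&=(a+1)\chi_2(D_2+\chi_1D)+\tfrac b4\,k\,(pXY\,U_1+q\,\omega\,U_2).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
The change of variables satisfies
\[ \chi_2\partial_Y=\eta\partial_\eta,\quad \eta\partial_\eta\omega=-Y\omega,\quad \delta=\omega(1-\xi\eta),\quad XY=\omega\,\xi\eta,\quad \chi_1\chi_2=\omega^2\xi\eta,\quad \frac{\chi_2}\delta=Y+\frac{\xi\eta}{1-\xi\eta}. \]
Multiply~\eqref{eq:id1} by $\omega^{2a+2}/\delta$ and~\eqref{eq:id2} by $\omega^{2a+1}/\delta$. The left-hand sides become
\[ \bigl(\eta\partial_\eta+c_2+(a+1)Y\bigr)G\qquad\text{and}\qquad\bigl(\eta\partial_\eta+\tfrac q2+(a+1)Y\bigr)G_2. \]
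In both cases the term $(a+1)Y$ cancels against the same term in $(a+1)\chi_2/\delta$ on the right. What remains is~\eqref{eq:sys3} and~\eqref{eq:sys2}. Equation~\eqref{eq:sys1} follows from~\eqref{eq:sys2} by the symmetry $(X,p)\leftrightarrow(Y,q)$, which fixes $k$ and $D$.
\end{proof}

\section{Optimal Bounds in Dimension Three}\label{sec:three}

In this section $p=q=1$. We write $g\succeq h$ when the power series $g-h$ has non-negative coefficients. Let $w_i=\bigl((1/2)_i/i!\bigr)^2$ and
\[ E(x)=\hyp\bigl(-\tfrac12,-\tfrac12;1;x\bigr)=\sum_{i\geq0}\frac{w_i\,x^i}{(2i-1)^2},\qquad B(x)=3EE'+4xEE''-2xE'^2. \]
Then $B(0)=3/4$, and differentiation removes the minus sign:
\begin{equation}\label{eq:Bprime}
B'=E'^2+E\,(7E''+4xE''').
\end{equation}
In particular all coefficients of $B$ are positive.

\begin{proposition}\label{prop:closed}
With $x=4z/(1-sz)^2$, so that $1-x=Q(z)/(1-sz)^2$,
\begin{equation}\label{eq:closed}
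f(z)=\frac{16R^2(1-sz)}{Q(z)^4}\,h(x),\qquad h(x)=R^2(1+sx)B+s(1-x)EE'+\frac s2E^2.
\end{equation}
\end{proposition}

\begin{proof}
By Example~\ref{ex:k} and Euler's transformation, $k=\omega^{-3/2}\Phi(x)$ with $x=\xi\eta$ and $\Phi=(1-x)^{-2}E$. Put $\theta=x\,d/dx$. The operators $\chi_1\partial_X$ and $\chi_2\partial_Y$, applied to $k$, act on $\Phi$ as $\theta+\frac32X$ and $\theta+\frac32Y$. Hence
\[ x\omega^2D=\omega^{-3}\Bigl(\Phi\,\theta^2\Phi-\tfrac32(\theta\Phi)^2-\tfrac34(X+Y)\,\Phi\,\theta\Phi-\tfrac98XY\,\Phi^2\Bigr). \]
Since $X+Y=1-\omega(1-x)$ and $XY=\omega x$, this reads
\[ \tfrac43G=(1+\xi)(1+\eta)\Bigl[\tfrac13\Phi\Phi'+\tfrac43x\Phi\Phi''-2x\Phi'^2\Bigr]+\Bigl[(1-x)\Phi\Phi'-\tfrac32\Phi^2\Bigr]. \]
After multiplication by $(1-x)^4$, the second bracket becomes $(1-x)EE'+\frac12E^2$ and the first becomes
\[ \tfrac13EE'+\tfrac43xEE''-2xE'^2+\frac{2E\,(E-4xE')}{3(1-x)}. \]
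This equals $B$, by the hypergeometric equation $E-4xE'=4(1-x)(E'+xE'')$. Now apply~\eqref{eq:fG}, where $\xi=sx$ and $\eta=1/s$.
\end{proof}

We also need the behaviour of $E$ and $B$ at $x=1$. Gauss's summation formula gives $E(1)=4/\pi$ and $E'(1)=1/\pi$. The function $W=4(xE')'=\sum w_ix^i=\hyp(\frac12,\frac12;1;x)$ has the classical expansion
\[ W(x)=\frac1\pi\log\frac{16}{1-x}+O\bigl((1-x)\log(1-x)\bigr) \]
as $x\to1$ in $\mathbb C\setminus[1,\infty)$. Since $B=E(W-E')-2xE'^2$, we can write
\begin{equation}\label{eq:T}
B(x)=\frac4{\pi^2}\Bigl(\log\frac{16}{1-x}-\frac32\Bigr)+(1-x)\,T(x),\qquad T(x)=O\bigl(\log(1-x)\bigr)\ \text{ as }x\to1.
\end{equation}

\subsection{Removing the Singular Factor}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By~\eqref{eq:Bprime}, the series $B-EE'$ has derivative $E(6E''+4xE''')$. Its constant term is $1/2$, so $B\succeq EE'$. Consequently all coefficients $h_j$ of
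\[ h=R^2B+sx\,(R^2B-EE')+sEE'+\tfrac s2E^2 \]
are positive. Here $h_0=\frac34(1+2s)$ and $h_1\geq s(\frac34R^2-\frac14)=\frac s4(2+3s)$, so $4h_1>sh_0$. By~\eqref{eq:closed},
\[ \frac{Q(z)^4f(z)}{16R^2}=h_0(1-sz)+\sum_{j\geq1}\frac{h_j\,(4z)^j}{(1-sz)^{2j-1}}. \]
The only negative term is $-sh_0z$, and it is outweighed by $4h_1z$. This proves the first claim.

For $\nu\leq4$ we obtain $(1-z/\rho)^\nu f$ from $Q^4f$ on multiplying by $(1-z/\rho)^{\nu-4}(1-(R-1)^2z)^{-4}$, which has non-negative coefficients and constant term one. For $\nu>4$, equations~\eqref{eq:closed} and~\eqref{eq:T} show that $(1-z/\rho)^\nu f(z)\to0$ as $z\to\rho^-$. This function is positive at the origin, so one of its coefficients is negative.
\end{proof}

\subsection{Singular Behaviour and Exact Asymptotics}

Put $\zeta=z/\rho$ and $\epsilon=(R-1)/(R+1)$. Then
\[ sz=\epsilon\zeta,\qquad Q=(1-\zeta)(1-\epsilon^2\zeta),\qquad 1+sx=\Bigl(\frac{1+\epsilon\zeta}{1-\epsilon\zeta}\Bigr)^2. \]
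Define the constants
\[ K=\frac{R^2(R+1)^7}{2\pi^2},\qquad \lambda_1=\log\frac{16}R-\frac32,\qquad \lambda_2=\frac{2s}{R^4},\qquad \lambda=\lambda_1+\lambda_2, \]
and the series
\[ L=\log\frac1{1-\zeta},\qquad r=\log\frac{R(1-\epsilon\zeta)^2}{1-\epsilon^2\zeta},\qquad \phi_1\propto\frac{(1+\epsilon\zeta)^2}{(1-\epsilon\zeta)(1-\epsilon^2\zeta)^4},\qquad \phi_2\propto\frac{(1-\epsilon\zeta)E(x)^2}{(1-\epsilon^2\zeta)^4}, \]
where $\phi_1$ and $\phi_2$ are scaled to take the value one at $\zeta=1$. Note that $r(1)=0$ and $\log\frac{16}{1-x}-\frac32=L+\lambda_1+r$. Substituting~\eqref{eq:T} in~\eqref{eq:closed}, and using $16R^2(1-\epsilon)/(1-\epsilon^2)^4=(R+1)^7/(8R^2)$, gives the exact decomposition
\begin{equation}\label{eq:decomp}
f=\frac{K}{(1-\zeta)^4}\Bigl((L+\lambda_1+r)\,\phi_1+\lambda_2\,\phi_2\Bigr)+\frac{16R^2}{(1-sz)\,Q^3}\Bigl(R^2(1+sx)\,T(x)+s\,E(x)E'(x)\Bigr).
\end{equation}
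As in~\cite{MM}, we compare $f$ with its leading singular part $K(L+\lambda)/(1-\zeta)^4$. With $H_n$ the $n$th harmonic number,
\begin{equation}\label{eq:harmonic}
[\zeta^n]\,\frac{L+\lambda}{(1-\zeta)^4}=\binom{n+3}3\Bigl(H_{n+3}-\frac{11}6+\lambda\Bigr).
\end{equation}

\begin{proposition}\label{prop:asy}
For each $R>1$,
\[ d_n=\frac K6\,\rho^{-n}n^3\Bigl(\log n+\gamma+\lambda-\frac{11}6\Bigr)+O(\rho^{-n}n^2\log n). \]
\end{proposition}

\begin{proof}
The map $z\mapsto x$ is injective on the disk $|z|<1/s$ and real on the real axis, so in this disk it takes values in $[1,\infty)$ only on $[\rho,1/s)$. By~\eqref{eq:closed}, $f$ is analytic in the disk slit along that segment. By~\eqref{eq:decomp}, it differs from its leading singular part by $O((1-\zeta)^{-3}L)$ as $\zeta\to1$. The transfer theorem of Flajolet and Odlyzko~\cite{FO} states that a function analytic in such a slit disk, and satisfying this bound, has $O(n^2\log n)$ as its coefficient of $\zeta^n$. The claim follows from~\eqref{eq:harmonic}.
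\end{proof}

\subsection{Lower-Bounding the Sequence}

We now discard terms of~\eqref{eq:decomp} by their signs, so that no error estimate is needed. The following observation is used three times.
\begin{itemize}
\item[$(*)$] Suppose that $g(\zeta)$ converges for $|\zeta|<1$, has non-positive coefficients in all positive degrees, and satisfies $g(1^-)\geq0$. Then $g/(1-\zeta)\succeq0$.
\end{itemize}
Indeed, the partial sums of the coefficients of $g$ decrease to $g(1^-)$.

\begin{lemma}\label{lem:T}
The series $T(x)$ has non-negative coefficients.
\end{lemma}

\begin{proof}
By $(*)$ and~\eqref{eq:T}, it suffices to show that $[x^n]B'\leq4/\pi^2$ for all $n\geq0$. We bound the two terms of~\eqref{eq:Bprime}. The sequence $(i+\frac14)w_i$ is increasing, because $(i+\frac54)(i+\frac12)^2-(i+\frac14)(i+1)^2=\frac1{16}$. By Wallis's formula its limit is $1/\pi$. For $2\leq i\leq n+2$ we thus have
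\[ [x^{i-2}]\,(7E''+4xE''')=\frac{i(i-1)(4i-1)}{(2i-1)^2}\,w_i<\Bigl(i-\frac14\Bigr)w_i<\frac1\pi\Bigl(1-\frac2{4n+9}\Bigr). \]
The coefficients of $E$ are positive and sum to $4/\pi$, so
\[ [x^n]\,E\,(7E''+4xE''')<\frac4{\pi^2}-\frac8{\pi^2(4n+9)}. \]
Next, $(x^2E'^2)'=\frac12xE'W$ and $w_i\leq1$ give
\[ [x^n]\,E'^2\leq\frac{E'(1)}{2(n+2)}=\frac1{2\pi(n+2)}. \]
Since $\pi(4n+9)<16(n+2)$, the two bounds add up to less than $4/\pi^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $1<R\leq5/3$ then, for all $n\geq1$,
\[ d_n\geq K\rho^{-n}\binom{n+2}3\Bigl(H_{n+2}-\frac{11}6+\lambda\Bigr). \]
\end{proposition}

\begin{proof}
As $x$ has non-negative coefficients in $z$, Lemma~\ref{lem:T} shows that the second summand of~\eqref{eq:decomp} is $\succeq0$. For $j\geq1$ the coefficient of $\zeta^j$ in $r$ is $(\epsilon^{2j}-2\epsilon^j)/j<0$, so $r/(1-\zeta)\succeq0$ by $(*)$. Since $\phi_1\succeq0$, we obtain
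\[ f\succeq\frac K{(1-\zeta)^4}\bigl((L+\lambda_1)\,\phi_1+\lambda_2\,\phi_2\bigr). \]
We also have $\phi_2\succeq0$. Indeed $E^2\succeq1+x/2$, so $(1-sz)E(x)^2\succeq1+(2-s)z$, and $s<2$. Using $dx/d\zeta=R$ at $\zeta=1$, logarithmic differentiation gives
\[ \phi_1'(1)=\frac32(R-1)\leq1,\qquad \phi_2'(1)=\frac12+\frac{(R-1)^2}R\leq1. \]
The coefficients of $(1-\phi_i)/(1-\zeta)$ are the tail sums of those of $\phi_i$. They are non-negative and add up to $\phi_i'(1)$. Applying $(*)$ to $1-(1-\phi_i)/(1-\zeta)$ yields $(\phi_i-\zeta)/(1-\zeta)^2\succeq0$. Because $\lambda_1$ and $\lambda_2$ are positive, we may replace both $\phi_i$ by $\zeta$:
\[ f\succeq K\zeta\,\frac{L+\lambda}{(1-\zeta)^4}. \]
Now apply~\eqref{eq:harmonic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For $R=\sqrt2$ we have $K/6=C$ and $\lambda=\frac72\log2-1$. The last factor in Proposition~\ref{prop:lower} is positive, since $H_{n+2}\geq H_3=11/6$. The inequality then follows from $\binom{n+2}3>n^3/6$ and $H_{n+2}>\log n+\gamma$. The estimate of the difference is Proposition~\ref{prop:asy}.
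\end{proof}

\section{Further Remarks}

\begin{remark}
A reader interested only in Theorem~\ref{thm:MM} needs just~\eqref{eq:Bprime}, \eqref{eq:closed} and the first paragraph of the proof of Theorem~\ref{thm:four}. They exhibit the generating function of the Yu--Chen sequence as a product of two series with positive coefficients,
\[ f(z)=\frac1{(1-6z+z^2)^4}\cdot\Bigl(72+204z+720z^2+\tfrac{5493}2z^3+\cdots\Bigr). \]
\end{remark}

\begin{remark}
Theorem~\ref{thm:four} does not extend verbatim to higher dimensions. For $p=q=2$ the integral~\eqref{eq:defk} is elementary, with $3k=4(\delta+2XY)\delta^{-4}-\delta^{-2}$. This gives $D=\frac{10}9(4+\delta^2)\delta^{-8}$ and
\[ f(z)=\frac{64R^2}9\cdot\frac{(1-sz)\bigl(4R^4(1+sz)^4+s^2Q(z)^2\bigr)}{Q(z)^8}. \]
Clearing the pole, of order $2N-2=8$, leaves a polynomial with negative leading coefficient. We do not know whether $(1-z/\rho)^{2N-3}f(z)$ has positive coefficients for all $p$, $q$ and $R$.
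\end{remark}

\section*{Appendix}

We prove Lemma~\ref{lem:identities}. The notation introduced here is local to the appendix, and by analyticity we may assume that $X$ and $Y$ are small and positive. Put $\mu_1=p/(p+q)$, $\mu_2=q/(p+q)$ and
\[ \alpha=\mu_1-X,\qquad \beta=\mu_2-Y,\qquad \tilde\beta=\mu_1-Y. \]
We repeatedly use
\[ \alpha+\beta=\delta,\qquad \beta+\tilde\beta=1-2Y,\qquad \chi_2-\chi_1=(Y-X)\delta, \]
together with $c_1-(a+1)X=b\alpha+\frac12(\mu_2-X)$ and $c_2-(a+1)Y=b\beta+\frac12\tilde\beta$.

\paragraph{Normalization.}
Let $u=k_X/(ak)$, $v=k_Y/(ak)$ and $Z=1+(\chi_1u+\chi_2v)/\delta$. Lemma~\ref{lem:appell} says that $k_{XY}=abk(u+v)/\delta$ and $\mL_1k=\mL_2k=abkZ$. It follows that $(D,D_1,D_2)=a^2bk^2\,(g,g_1,g_2)$, where
\[ g=\frac{u+v}\delta-uv,\qquad g_1=Z-\chi_1u^2-\alpha u,\qquad g_2=Z-\chi_2v^2-\beta v, \]
and that
\begin{equation}\label{eq:rules}
u_Y=b\,g+\frac{uv}2,\qquad v_Y=\frac{b\,g_2}{\chi_2}+\frac{v^2}2-\frac{\tilde\beta v}{2\chi_2}.
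\end{equation}
Also $U_i=ak\,\ell_i$, where $\ell_1=(1-X)u-Yv-1$ and $\ell_2=(1-Y)v-Xu-1$. These satisfy
\begin{equation}\label{eq:ell}
\mu_1\ell_1+\mu_2\ell_2=\alpha u+\beta v-1,\qquad X\ell_1+(1-X)\ell_2=\delta v-1,\qquad \ell_1-\ell_2=u-v.
\end{equation}
Let $\mathcal D=\partial_Y+(2b-1)v$, so that $\partial_Y(k^2g)=k^2\,\mathcal Dg$. Identities~\eqref{eq:id1} and~\eqref{eq:id2} become
\begin{align}
\chi_2\,\mathcal Dg&=b\Bigl[\Bigl(\frac{\chi_2}\delta-\beta\Bigr)g+\frac{g_1}\delta\Bigr]+\frac12\Bigl[\Bigl(\frac{\chi_2}\delta-\tilde\beta\Bigr)g+\frac{g_2+\mu_1\ell_1+\mu_2\ell_2}\delta\Bigr],\label{eq:A1}\\
\mathcal Dg_2&=b\Bigl[\frac{g_2+\chi_1g}\delta-\frac{\beta g_2}{\chi_2}\Bigr]+\frac12\Bigl[\frac{g_2+\chi_1g}\delta+\frac{\beta g_2}{\chi_2}\Bigr]+\frac{\mu_1XY\ell_1+\mu_2\,\omega\,\ell_2}{2\delta\chi_2}.\label{eq:A2}
\end{align}
After substituting~\eqref{eq:rules}, both sides of each identity are affine in the symbol $b$. We compare the coefficients of $b$ and the remaining terms separately.

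\paragraph{The first identity.}
By the chain rule,
\[ \mathcal Dg=(2b-1)vg+\frac{u+v}{\delta^2}+\Bigl(\frac1\delta-v\Bigr)u_Y+\Bigl(\frac1\delta-u\Bigr)v_Y. \]
The coefficient of $b$ in $\chi_2\mathcal Dg$ is $\chi_2(v+1/\delta)g+(1/\delta-u)g_2$. It agrees with~\eqref{eq:A1} because
\[ \chi_2vg-ug_2=\frac{\chi_2v^2-\chi_1u^2}\delta+\beta uv-u=\frac{g_1-g_2}\delta-\beta g. \]
The remaining terms of $\chi_2\mathcal Dg$ add up to
\[ \frac{\chi_2(u+v)}{\delta^2}-\frac{\chi_2v(u+v)}{2\delta}+\frac{\tilde\beta v}2\Bigl(u-\frac1\delta\Bigr). \]
This also agrees with~\eqref{eq:A1}, because~\eqref{eq:ell} gives $g_2+\mu_1\ell_1+\mu_2\ell_2=\chi_2(u+v)/\delta-\chi_2v^2+\tilde\beta u$.

\paragraph{The second identity.}
By the chain rule,
\[ \mathcal Dg_2=(2b-1)vg_2+\frac{\chi_1}\delta u_Y+\Bigl(\frac{\chi_2}\delta-2\chi_2v-\beta\Bigr)v_Y+\frac{Z-1}\delta+(1-2Y)\Bigl(\frac v\delta-v^2\Bigr)+v. \]
The coefficient of $b$ is $2vg_2+\chi_1g/\delta+(1/\delta-2v-\beta/\chi_2)g_2$, as in~\eqref{eq:A2}. The remaining terms add up to
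\[ J=-\frac{\chi_1uv+\chi_2v^2}{2\delta}-\frac{\beta v^2}2-\frac{\tilde\beta v}{2\delta}+\frac{\beta\tilde\beta v}{2\chi_2}+\frac{Z-1+(1-2Y)v}\delta. \]
When we subtract the middle summand of~\eqref{eq:A2}, the terms of degree two in $(u,v)$ cancel:
\begin{align*}
2\delta J-(g_2+\chi_1g)-\frac{\delta\beta g_2}{\chi_2}
&=\delta v-1+2\beta v+\frac{\delta\beta}{\chi_2}\bigl((1-2Y)v-Z\bigr)\\
&=\delta v-1+\frac\beta{\chi_2}\bigl(\delta(\delta v-1)-\chi_1(u-v)\bigr)\\
&=X\ell_1+(1-X)\ell_2+\frac\beta{\chi_2}\bigl(\omega\,\ell_2-XY\ell_1\bigr)\\
&=\frac{\mu_1XY\ell_1+\mu_2\,\omega\,\ell_2}{\chi_2}.
\end{align*}
The third line uses~\eqref{eq:ell}, and the last uses $1-Y-\beta=\mu_1$ and $Y+\beta=\mu_2$. This proves~\eqref{eq:A2}, and with it Lemma~\ref{lem:identities}.\qed

\end{document}
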